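\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Chiral-Symmetric Technicolor with light technipions:\\
non-perturbative bounds on the oblique corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Technicolor sectors with vector-like weak interactions are believed to pass the electroweak precision tests because their oblique corrections decouple. The quantitative evidence comes from constituent loops, resonance models and large-$N$ estimates. We treat the problem to all orders in the technistrong coupling, with no model for the resonance spectrum. The six oblique parameters are then controlled by two spectral moments, $\hat W$ and $\hat Y$. Our main result is the bound $\hat W\geq 9.1\times10^{-4}\,\eta\,g^6M_W^2F^2/m_{\tilde\pi}^4$, where $F$ and $m_{\tilde\pi}$ are the technipion decay constant and mass, and $\eta$ is a known factor close to unity. It holds for any Technicolor gauge group, at leading order in the explicit breaking of chiral symmetry. It follows from Witten's inequality, which we turn into a local form of the first Weinberg sum rule by Gaussian quadrature. These inputs cannot give a coefficient larger by more than a factor of 2.4. Since the bound grows with $F$, the limit of a high confinement scale with light technipions, where the one-loop corrections are smallest, is excluded. For $m_{\tilde\pi}=150$ GeV the LEP limit on $\hat W$ requires $F\lesssim0.6$ TeV. We also obtain lower bounds on the running of the weak coupling and on the electromagnetic pion mass difference in QCD.
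\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson observed at the LHC behaves as the Standard Model (SM) predicts. A new strong force near the TeV scale must therefore leave the electroweak (EW) sector almost undisturbed. Traditional Technicolor (TC) \cite{TC} does not, since its condensate breaks the EW symmetry and gives a contribution to the $S$ parameter which survives at any mass scale \cite{PT}.

The difficulty is avoided if both technifermion chiralities have the same EW charges. Kilic, Okui and Sundrum \cite{KOS} noted that $S$ and $T$ then vanish by symmetry at leading order in the derivative expansion. Pasechnik, Beylin, Kuksa and Vereshkov \cite{PBKV} developed the Chiral-Symmetric Technicolor (CSTC) scenario and computed all six oblique parameters in a gauged linear $\sigma$-model. They found them to be small provided that the Higgs--technisigma mixing is small. They also identified a decoupling limit, in which the mixing vanishes and the technisigma vacuum expectation value (vev) $u$ becomes large while the technipions stay at the EW scale. Their calculation keeps one loop of technipions and constituent technifermions, with a Yukawa coupling as large as $g_{\rm TC}=8$, so its error is not controlled.

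Later work is phrased in terms of the parameters $\hat W$ and $\hat Y$ of Ref.~\cite{BPRS}, which are measured at LEP and in Drell--Yan production \cite{Farina}. For vector-like confinement, $\hat W$ has been estimated by large-$N$ counting, $\hat W\sim N\alpha_2M_W^2/(4\pi m_\rho^2)$ \cite{Barducci}, and computed from the exchange of one vector multiplet \cite{Abe}. The general statement available is its sign, $\hat W\geq0$ \cite{CCMS}. The situation is similar for the technipion mass generated by the weak interactions. Its sign is fixed by Witten's inequality \cite{Witten}, while its size is usually taken from resonance saturation or from rescaled QCD data. Witten's inequality has also been used to constrain chiral couplings and the ordering of resonances \cite{CLT,KdR}, and the vector correlator has recently been included in the large-$N$ pion bootstrap \cite{AKR}. We know of no earlier model-independent relation between the two sizes.

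In this work we derive such a relation. The physical idea is simple. A charged technipion can be light at a large decay constant $F$ only if the weak gauge loop is cut off early. Only vector states can cut it off, and these states necessarily polarize the EW vacuum. The quantitative statement is
\begin{equation}
\hat W\;\geq\;\frac{4\,\eta}{3\pi^4C_*}\,\frac{g^6M_W^2F^2}{m_{\tilde\pi}^4}\,,
\qquad C_*\simeq14.93\,,
\label{main-intro}
\end{equation}
with $0.94<\eta<1$ for $m_{\tilde\pi}\geq150$ GeV. The derivation uses neither large $N$, nor narrow resonances, nor a gap in the vector channel. It gives a necessary condition for the CSTC to pass the precision tests, and it reverses the one-loop conclusion about the decoupling limit.

The mathematical tools are classical. We use Gauss--Jacobi quadrature \cite{Szego} and its Bessel limit \cite{FO}, which is related to Migdal's large-order Pad\'e approximants \cite{Migdal}. Here they produce an inequality, and not a model of the spectrum. The strategy is that of dual bounds on smeared spectral densities \cite{dual}, with Witten's inequality in place of Euclidean data.

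Section II sets up the correlators and the technipion mass. Section III gives the all-order oblique corrections and derives the bounds. Section IV applies them to the decoupling limit and tests them in QCD. Section V contains a summary and states the limitations.

\section{Chiral-symmetric Technicolor at strong coupling}

\subsection{Technifermion currents and their correlators}

Consider $N_D$ Dirac weak doublets $\tilde Q=(U,D)$ with a common hypercharge and a common current mass $m_Q\geq0$. They belong to an $N$-dimensional representation of an asymptotically free TC group with vanishing vacuum angle. The theory underlying Ref.~\cite{PBKV} has $N=3$ and $N_D=1$. As in that work, we assume that chiral symmetry is spontaneously broken and that the technipions are pseudo-Goldstone bosons. The vector symmetry remains unbroken \cite{VW}.

With this field content the Higgs doublet has no renormalizable coupling to the TC sector. We therefore work in the no-mixing limit. The scalar contribution to the oblique parameters found in Ref.~\cite{PBKV}, proportional to $\sin^2\theta$, is a separate term which we do not modify.

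The weak current and its axial partner, summed over the doublets, are
\begin{equation}
V^a_\mu=\bar{\tilde Q}\gamma_\mu\frac{\tau^a}{2}\tilde Q\,,\qquad
A^a_\mu=\bar{\tilde Q}\gamma_\mu\gamma_5\frac{\tau^a}{2}\tilde Q\,,\qquad
\langle0|A^a_\mu|\tilde\pi^b(p)\rangle=iFp_\mu\delta^{ab}\,.
\end{equation}
In this normalization $F\simeq92$ MeV in QCD, and $F=u$ in the linear $\sigma$-model. Define
\begin{equation}
i\int d^4x\,e^{iqx}\langle0|T\,V^a_\mu(x)V^b_\nu(0)|0\rangle
=\delta^{ab}(q_\mu q_\nu-q^2g_{\mu\nu})\,\Pi_V(Q^2)\,,\qquad Q^2=-q^2\,.
\end{equation}
The functions $\Pi_Y$ for the hypercharge current and, at $m_Q=0$, $\Pi_A$ for the axial current are defined in the same way. The K\"all\'en--Lehmann representations need one subtraction:
\begin{align}
\Pi_{V,Y}(Q^2)&={\rm const}+\int d\rho_{V,Y}(s)\Bigl[\frac1{s+Q^2}-\frac1{s+Q_0^2}\Bigr]\,,
\nonumber\\
\Pi_A(Q^2)&={\rm const}+\frac{F^2}{Q^2}+\int d\rho_A(s)\Bigl[\frac1{s+Q^2}-\frac1{s+Q_0^2}\Bigr]\,.
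\label{KL}
\end{align}
The measures $\rho_V$, $\rho_Y$ and $\rho_A$ are non-negative. Asymptotic freedom makes $\int d\rho/(s+Q^2)^2$ finite for each of them at $Q^2>0$. In particular, the Adler function obeys
\begin{equation}
{\cal D}(Q^2)\equiv Q^2\int\frac{d\rho_V(s)}{(s+Q^2)^2}\;\longrightarrow\;
{\cal D}_\infty=\frac{NN_D}{24\pi^2}\,,\qquad Q^2\to\infty\,.
\label{Adler}
\end{equation}
The mixed correlator of the weak and hypercharge currents vanishes, since one is an isovector and the other an isoscalar.

The only further dynamical input is Witten's inequality \cite{Witten,NL}. In a vector-like gauge theory with a positive Euclidean measure, and in the limit $m_Q\to0^+$,
\begin{equation}
\Pi_{LR}(Q^2)\equiv\Pi_A(Q^2)-\Pi_V(Q^2)\;\geq\;0\qquad\text{for all }Q^2>0\,.
\label{Witten}
\end{equation}
The measure is positive here because the flavors come in degenerate pairs.

\subsection{The technipion mass}

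Gauging the vector currents breaks the axial symmetry explicitly. The resulting mass is given by the sum rule of Das {\it et al.} \cite{Das,align}, which we need with a massive $W$.

A constant field $\tilde\pi^0=F\vartheta$ is an axial rotation of the vacuum about the third axis. It leaves $V^3_\mu$ and the hypercharge current unchanged and sends $V^{1,2}_\mu\to\cos\vartheta\,V^{1,2}_\mu\pm\sin\vartheta\,A^{2,1}_\mu$. The Euclidean self-energy of $W^{1,2}$ therefore becomes $g^2Q^2(\Pi_V+\sin^2\vartheta\,\Pi_{LR})$. Two gauge fields with three polarizations each give the vacuum energy
\begin{equation}
{\cal E}(\vartheta)=3g^2\sin^2\vartheta\int\frac{d^4Q}{(2\pi)^4}\,
\frac{Q^2\,\Pi_{LR}(Q^2)}{Q^2+M_W^2}\,.
\label{energy}
\end{equation}
The current mass adds a non-negative term to $m^2_{\tilde\pi}$ \cite{GMOR}. Comparing with ${\cal E}=\frac12m_{\tilde\pi}^2F^2\vartheta^2$, we find for the neutral technipion, at leading order in $g^2$ and $m_Q$,
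\begin{equation}
\int_0^\infty dQ^2\,\frac{Q^4\,\Pi_{LR}(Q^2)}{Q^2+M_W^2}\;\leq\;F^2\mu^2\,,\qquad
\mu^2\equiv\frac{8\pi^2}{3g^2}\,m_{\tilde\pi}^2\,.
\label{mu}
\end{equation}
Numerically $\mu\simeq7.9\,m_{\tilde\pi}$. Equality holds at $m_Q=0$.

Equation~(\ref{mu}) survives the resummation of technihadron vacuum polarization in the $W$ propagator. With $g$ normalized at zero momentum, the resummation replaces the denominator in Eq.~(\ref{energy}) by $Q^2(1-g^2\Delta)+M_W^2$, where $\Delta=\Pi_V(0)-\Pi_V(Q^2)\geq0$. Below the Landau pole this can only increase the mass.

\section{Electro-weak constraints on the CSTC}

\subsection{Oblique corrections}

We begin with the all-order counterpart of the one-loop formulae of Ref.~\cite{PBKV}. This step is a direct use of Eq.~(\ref{KL}). Let $s_0>M_Z^2$ be the lowest threshold of the physical densities $\rho_V$ and $\rho_Y$, and put
\begin{equation}
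w_V(q^2)=g^2M_W^2\int\frac{d\rho_V(s)}{s(s-q^2)}\,,\qquad
\tilde w_V(q^2)=g^2M_W^2\int\frac{d\rho_V(s)}{(s-q^2)^2}\,.
\end{equation}
The functions $w_Y$ and $\tilde w_Y$ are obtained by replacing $g^2\rho_V$ with $g'^2\rho_Y$. The parameters of Ref.~\cite{BPRS} are
\begin{equation}
\hat W=w_V(0)=g^2M_W^2P\,,\qquad P\equiv\int\frac{d\rho_V(s)}{s^2}\,,\qquad \hat Y=w_Y(0)\,.
\label{What}
\end{equation}
At lowest order in the EW couplings the self-energies are
\begin{equation}
\delta\Pi_{WW}=\delta\Pi_{33}=-a_Vq^2-\frac{q^4w_V}{M_W^2}\,,\qquad
\delta\Pi_{BB}=-a_Yq^2-\frac{q^4w_Y}{M_W^2}\,,\qquad \delta\Pi_{3B}=0\,.
\end{equation}
We insert them into the definitions of Ref.~\cite{MBL}, which are also those of Ref.~\cite{PBKV}. The constants $a_{V,Y}$ cancel. Using $M_W=c_WM_Z$, we obtain $T=0$ and\footnote{Our sign convention puts the propagator pole at $M^2+\delta\Pi(M^2)$. For heavy states it gives $\alpha V=-\hat W-\hat Ys_W^2/c_W^2$, in agreement with the $Z$-pole residue of Ref.~\cite{Farina}. The technihadron loops of Ref.~\cite{PBKV} are quoted with the opposite overall sign, so we compare magnitudes.}
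\begin{align}
\alpha S&=-4s_W^2\bigl[c_W^2w_V(M_Z^2)+s_W^2w_Y(M_Z^2)\bigr]\,,\nonumber\\
\alpha U&=4s_W^2\bigl[c_W^2w_V(M_Z^2)+s_W^2w_Y(M_Z^2)-w_V(M_W^2)\bigr]\,,\nonumber\\
\alpha V&=-\tilde w_V(M_Z^2)-\frac{s_W^2}{c_W^2}\,\tilde w_Y(M_Z^2)\,,\qquad
\alpha W=-\tilde w_V(M_W^2)\,,\nonumber\\
\alpha X&=s_W^2\bigl[w_V(M_Z^2)-w_Y(M_Z^2)\bigr]\,.
\label{STU}
\end{align}
For $0\leq q^2<s_0$, positivity of the measure gives
\begin{equation}
\hat W\leq w_V(q^2)\leq\frac{\hat W}{1-q^2/s_0}\,,\qquad
\hat W\leq\tilde w_V(q^2)\leq\frac{\hat W}{(1-q^2/s_0)^2}\,,
\label{bracket}
\end{equation}
and likewise for $\hat Y$. Every parameter is thus bounded on both sides in terms of $\hat W$, $\hat Y$ and $s_0$. No cancellation can occur in $S$, $V$ or $W$. For example,
\begin{equation}
|S|\geq\frac{4s_W^2c_W^2}{\alpha}\,\hat W\simeq91\,\hat W\,.
\label{S-floor}
\end{equation}

An elementary upper bound follows from $(s+Q^2)/s\leq1+Q^2/s_0$:
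\begin{equation}
\hat W\leq\frac{g^2M_W^2}{Q^2}\Bigl(1+\frac{Q^2}{s_0}\Bigr)^2{\cal D}(Q^2)\,.
\label{ceiling}
\end{equation}
The same holds for $\hat Y$ with the hypercharge Adler function. Hence all the corrections vanish when the whole technihadron spectrum is scaled up uniformly. The remaining question is what happens if the technipions are kept light.

\subsection{A local form of the first Weinberg sum rule}

The first Weinberg sum rule \cite{Weinberg} states that the vector spectral weight exceeds the axial one by $F^2$. It does not say at which energy the excess lies. We now show that the technipion mass sets this energy. Introduce the kernel
\begin{equation}
{\cal K}(t)=2t\,\frac{K_1(\sqrt t)}{I_1(\sqrt t)}\,,\qquad {\cal K}(0)=4\,,\qquad
{\cal K}(t)\simeq2\pi t\,e^{-2\sqrt t}\quad(t\gg1)\,,
\label{kernel}
\end{equation}
where $I_1$ and $K_1$ are modified Bessel functions. {\it Equations~(\ref{KL}), (\ref{Witten}) and (\ref{mu}) imply that, for every scale $\Lambda>0$,}
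\begin{equation}
\int d\rho_V(s)\;{\cal K}\Bigl(\frac{s+M_W^2}{\Lambda^2}\Bigr)\;\geq\;
F^2\Bigl[{\cal K}\Bigl(\frac{M_W^2}{\Lambda^2}\Bigr)-\frac{\mu^2}{\Lambda^2}\Bigr]\,.
\label{master}
\end{equation}
Since the kernel falls exponentially, a vector weight of order $F^2$ must be visible at the scale $\mu$. The derivation has three steps.

First, we construct a quadrature rule. Fix an integer $n\geq1$ and set $b=4(n+1)^2$. The polynomial of degree $n$ which is orthogonal with weight $x$ on $[0,b]$ and equals one at the origin is the Jacobi polynomial \cite{Szego}
\begin{align}
p_n(x)&={}_2F_1(-n,n+2;2;x/b)=\frac1{(n+1)^2}\sum_{k=0}^n(2k+1)P_k(1-2x/b)\nonumber\\
&=\sum_{k=0}^n\frac{(-x/4)^k}{k!\,(k+1)!}\prod_{j=1}^k\Bigl(1-\frac{j^2}{(n+1)^2}\Bigr)\,.
\label{pn}
\end{align}
Orthogonality of the Legendre polynomials $P_k$ gives
\begin{equation}
\int_0^bp_n^2\,dx=\frac{b}{(n+1)^2}=4\,.
\label{norm}
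\end{equation}
Let $x_k\in(0,b)$ be the zeros of $p_n$, and let $\nu_k>0$ be the corresponding Gauss weights. The quadrature error
\begin{equation}
E_n[h]=\int_0^bx\,h(x)\,dx-\sum_{k=1}^n\nu_k\,h(x_k)
\label{En}
\end{equation}
vanishes for all polynomials of degree at most $2n-1$. For $t\geq0$, the function $[1-p_n(x)^2/p_n(-t)^2]/(x+t)$ is such a polynomial. Since $p_n(x_k)=0$, it follows that
\begin{equation}
E_n\Bigl[\frac1{x+t}\Bigr]=\frac1{p_n(-t)^2}\int_0^b\frac{x\,p_n(x)^2}{x+t}\,dx
\;\equiv\;{\cal K}_n(t)\;>0\,.
\label{Kn}
\end{equation}

Second, we apply the rule to $h(x)=\Pi_{LR}(M_W^2+\Lambda^2x)$. By Eq.~(\ref{Witten}) we have $h\geq0$. Dropping the sum in Eq.~(\ref{En}) and extending the integral to infinity can thus only increase $E_n[h]$. Using $Q^2-M_W^2\leq Q^4/(Q^2+M_W^2)$ and Eq.~(\ref{mu}), we find
\begin{equation}
E_n[h]\leq\frac1{\Lambda^4}\int_{M_W^2}^\infty dQ^2\,(Q^2-M_W^2)\,\Pi_{LR}(Q^2)\leq\frac{F^2\mu^2}{\Lambda^4}\,.
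\label{upper}
\end{equation}
The same quantity can be computed from Eq.~(\ref{KL}). The subtraction terms are constant in $x$ and are annihilated by $E_n$. The subtracted integrals converge absolutely, so $E_n$ may be taken inside them. With $t_s=(s+M_W^2)/\Lambda^2$ and $t_0=M_W^2/\Lambda^2$,
\begin{equation}
\Lambda^2E_n[h]=F^2{\cal K}_n(t_0)+\int d\rho_A\,{\cal K}_n(t_s)-\int d\rho_V\,{\cal K}_n(t_s)\,.
\label{exact}
\end{equation}
The axial term is non-negative. Discarding it and using Eq.~(\ref{upper}), we obtain Eq.~(\ref{master}) with ${\cal K}_n$ in place of ${\cal K}$.

Third, we let $n\to\infty$. The series in Eq.~(\ref{pn}) gives
\begin{equation}
p_n(x)\to\frac{2J_1(\sqrt x)}{\sqrt x}\,,\qquad p_n(-t)\to\frac{2I_1(\sqrt t)}{\sqrt t}\,,\qquad
p_n(-t)\geq1+\frac{3t}{32}\,.
\label{limits}
\end{equation}
We need the standard integral (Eq.~6.535 of Ref.~\cite{GR})
\begin{equation}
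\int_0^\infty\frac{q\,J_1(q)^2}{q^2+z^2}\,dq=I_1(z)K_1(z)\,,
\label{IK}
\end{equation}
whose value tends to $1/2$ as $z\to0$. It shows that $\int_0^\infty4J_1(\sqrt x)^2dx/x=4$, which coincides with Eq.~(\ref{norm}). Non-negative functions which converge pointwise and have the same integral as their limit converge in $L^1$ (Scheff\'e's lemma). This applies to $p_n^2$ restricted to $[0,b]$. As $x/(x+t)\leq1$, the integral in Eq.~(\ref{Kn}) tends to $8I_1(\sqrt t)K_1(\sqrt t)$, and so ${\cal K}_n(t)\to{\cal K}(t)$.

Finally, Eqs.~(\ref{norm}), (\ref{Kn}) and (\ref{limits}) give ${\cal K}_n(t)\leq4/(1+3t/32)^2$ for all $n$. This majorant is integrable against $\rho_V$. Dominated convergence completes the proof of Eq.~(\ref{master}).

\subsection{Lower bound on $\hat W$}

Equation~(\ref{master}) concerns the massless TC theory, in which the moment $P$ diverges at the two-technipion threshold. The smeared integral has no such problem, because ${\cal K}$ is bounded. We therefore restore the technipion mass in Eq.~(\ref{master}) before passing to $P$. This changes the inequality only by higher orders in the explicit symmetry breaking, which were already neglected in Eq.~(\ref{mu}). For example, with one doublet the threshold shift changes $d\rho_V/ds$ by at most $\min(1,6m_{\tilde\pi}^2/s)/48\pi^2$ at lowest chiral order. The left-hand side then moves by about $m_{\tilde\pi}^2\ln(\mu^2/m_{\tilde\pi}^2)/2\pi^2$, to be compared with $F^2$. For $F\gtrsim4m_{\tilde\pi}$ the effect is at the percent level or below.

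We next need the maximum of $t^2{\cal K}(t)=2z^6K_1(z)/I_1(z)$, where $z=\sqrt t$. The Wronskian relation $(K_1/I_1)'=-1/(zI_1^2)$ gives
\begin{equation}
z\frac{d}{dz}\ln\bigl[t^2{\cal K}(t)\bigr]=6-\frac1{I_1(z)K_1(z)}\,.
\end{equation}
By Eq.~(\ref{IK}), the product $I_1K_1$ decreases strictly from $1/2$ to zero. There is thus a single maximum, at the root $z_*$ of $I_1K_1=1/6$. The values $I_1(2.84)=3.4223$ and $K_1(2.84)=0.04869$ give
\begin{equation}
z_*\simeq2.84\,,\qquad C_*\equiv\max_t\,t^2{\cal K}(t)=\frac{2z_*^6K_1(z_*)}{I_1(z_*)}\simeq14.93\,.
\end{equation}

The left-hand side of Eq.~(\ref{master}) is therefore at most $C_*\Lambda^4P$. We choose $\Lambda^2=3\mu^2/8$, which is optimal for $M_W\ll\mu$, and obtain
\begin{equation}
P\geq\frac{256}{27C_*}\,\eta\,\frac{F^2}{\mu^4}\simeq0.635\,\eta\,\frac{F^2}{\mu^4}\,,\qquad
\eta\equiv\frac34\,{\cal K}\Bigl(\frac{8M_W^2}{3\mu^2}\Bigr)-2\,.
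\label{P-floor}
\end{equation}
The factor $\eta$ tends to one as $M_W/\mu\to0$. In practice it can be evaluated from ${\cal K}(t)=4+t(\ln t-1.732)+{\cal O}(t^2\ln t)$. Substituting Eqs.~(\ref{mu}) and (\ref{What}), we arrive at the main result,
\begin{equation}
\hat W\;\geq\;\frac{4\,\eta}{3\pi^4C_*}\,\frac{g^6M_W^2F^2}{m_{\tilde\pi}^4}
\;\simeq\;9.17\times10^{-4}\;\eta\,\frac{g^6M_W^2F^2}{m_{\tilde\pi}^4}\,.
\label{main}
\end{equation}
It contains no reference to the TC group, to $N$ or to $N_D$. Through Eqs.~(\ref{STU}) and (\ref{bracket}) it also bounds $|S|$, $|V|$ and $|W|$ from below.

How much room is left for improvement? Neglect $M_W$ and consider
\begin{equation}
\Pi_{LR}(Q^2)=\frac{\pi F^2}{mQ\sinh(\pi Q/m)}
=\frac{F^2}{Q^2}+2F^2\sum_{n=1}^\infty\frac{(-1)^n}{Q^2+n^2m^2}\,,
\label{flat}
\end{equation}
which is the correlator of a flat extra dimension \cite{SS}. The odd $n$ are vector states and the even $n$ are axial ones. This function is positive and has positive spectral densities for any $F$ and $m$. A common continuum at arbitrarily high mass restores the asymptotics (\ref{Adler}) at arbitrarily small cost in $P$. With equality in Eq.~(\ref{mu}),
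\begin{equation}
\mu^2=\frac{7\zeta(3)}{\pi^2}\,m^2\,,\qquad P=\frac{\pi^4F^2}{48\,m^4}\,,\qquad
\frac{P\mu^4}{F^2}=\frac{49\,\zeta(3)^2}{48}\simeq1.475\,.
\end{equation}
The powers of $F$ and $m_{\tilde\pi}$ in Eq.~(\ref{main}) are therefore the best that our inputs allow. The best coefficient in Eq.~(\ref{P-floor}) lies between $0.635$ and $1.475$.

\subsection{Running of the weak coupling}

Equation~(\ref{master}) also constrains the vacuum polarization at momenta where a derivative expansion fails. For this we use
\begin{equation}
{\cal K}(t)\leq\frac{64}{(t+4)^2}\,.
\label{K-Adler}
\end{equation}
To prove it, consider $G(z)=K_1(z)/I_1(z)-32/[z^2(z^2+4)^2]$, which vanishes at infinity. By the Wronskian relation, $G'\geq0$ is equivalent to
\begin{equation}
\Bigl(1+\frac{3t}4\Bigr)\Bigl(\frac{2I_1(z)}{z}\Bigr)^2\geq\Bigl(1+\frac t4\Bigr)^3\,.
\end{equation}
This holds coefficient by coefficient, because $(2I_1/z)^2\geq1+t/4+5t^2/192$. Hence $G\leq0$, which is Eq.~(\ref{K-Adler}). Taking $\Lambda^2=Q^2/4$ in Eq.~(\ref{master}), we find for all $Q^2>0$
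\begin{equation}
{\cal D}(Q^2)\geq\frac{F^2}{Q^2}\Bigl[\frac14\,{\cal K}\Bigl(\frac{4M_W^2}{Q^2}\Bigr)-\frac{\mu^2}{Q^2}\Bigr]\,.
\label{D-floor}
\end{equation}
The function ${\cal D}$ is the TC contribution to $-d(1/g^2)/d\ln Q^2$. For $M_W\ll\mu$, the right-hand side reaches $F^2/4\mu^2$ at $Q^2=2\mu^2$. In terms of the ratio $R={\cal D}(2\mu^2)/{\cal D}_\infty$, this reads
\begin{equation}
m_{\tilde\pi}\geq\frac{3g}{2}\,\frac{F}{\sqrt{R\,NN_D}}\,.
\label{m-floor}
\end{equation}
A technipion much lighter than $F/\sqrt{NN_D}$ thus requires the weak coupling to run much faster, near $Q\sim\mu$, than free technifermions would make it run.

\subsection{Remarks on small decay constants}

For $F\lesssim m_{\tilde\pi}$, Eq.~(\ref{main}) is weak and its chiral corrections are not small. This region is covered by the classical unitarity method \cite{MO}, which has long been used for the hadronic part of the muon anomaly \cite{NR}. We only transcribe it to $\hat W$.

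Assume that there is no vector bound state below $4m_{\tilde\pi}^2$, and that the technipion form factor $f(s)$ is analytic and polynomially bounded in the cut plane. Then $f(0)=1$ and $d\rho_V/ds\geq(1-4m_{\tilde\pi}^2/s)^{3/2}|f|^2/48\pi^2$. Map the cut plane onto the unit disk with $s=0$ at the center, so that $s=4m_{\tilde\pi}^2/\sin^2(\varphi/2)$ on the boundary. This gives
\begin{equation}
P\geq\frac1{192\pi^2m_{\tilde\pi}^2}\int_0^\pi d\varphi\,\sin\frac\varphi2\,\cos^4\frac\varphi2\;|f|^2\,.
\end{equation}
The mean of the integrand is at least its geometric mean. The geometric means of $\sin(\varphi/2)$ and $\cos(\varphi/2)$ both equal $1/2$, and that of $|f|$ is at least $|f(0)|=1$ by Jensen's inequality. Therefore
\begin{equation}
\hat W\geq\frac{g^2M_W^2}{6144\,\pi\,m_{\tilde\pi}^2}\,,
\label{Okubo}
\end{equation}
which is $5\pi/64$ of the point-like technipion loop. This bound does not grow with $F$, and Eq.~(\ref{main}) supersedes it for $F\gtrsim m_{\tilde\pi}$.

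\section{Phenomenology of the CSTC}

\subsection{The decoupling limit}

In terms of $\hat W$, the technipion and technifermion loops of Ref.~\cite{PBKV} amount to
\begin{equation}
\hat W_{\rm 1\text{-}loop}=g^2M_W^2\Bigl[\frac1{480\pi^2m_{\tilde\pi}^2}+\frac{N}{120\pi^2g_{\rm TC}^2u^2}\Bigr]\,.
\label{oneloop}
\end{equation}
At fixed $m_{\tilde\pi}$ this decreases with $u$ and tends to a small constant. The bound (\ref{main}) instead grows as $F^2=u^2$. For $u\gg m_{\tilde\pi}$ it exceeds Eq.~(\ref{oneloop}) by the factor $0.78\,\eta\,u^2/m_{\tilde\pi}^2$. In this regime the one-loop result cannot approximate any underlying gauge theory of the class defined in Section II.

Table~\ref{tab} gives the numbers for the three technipion masses used in Ref.~\cite{PBKV}. We take $g^2=0.425$ and $M_W=80.4$ GeV. As the experimental input we use the 95\% CL LEP limit $\hat W<3\times10^{-4}$, obtained at $\hat Y=0$ \cite{Farina}. Drell--Yan measurements can be more sensitive, but their interpretation in terms of $\hat W$ depends on the resonance masses.

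\begin{table}[h]
\caption{The one-loop value of $\hat W$ for $u\to\infty$, the bound (\ref{main}) at $F=1$ TeV, and the largest $F$ compatible with $\hat W<3\times10^{-4}$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\;m_{\tilde\pi}$, GeV\; & $\;\mu$, TeV\; & $\;\eta\;$ & $\;\hat W_{\rm 1\text{-}loop}\;$ & \;lower bound on $\hat W$\; & $\;F_{\max}$, TeV\;\\
\hline\hline
150 & 1.18 & \;0.94\; & $\;2.6\times10^{-5}\;$ & $8.5\times10^{-4}$ & 0.60\\
250 & 1.97 & 0.98 & $9.3\times10^{-6}$ & $1.1\times10^{-4}$ & 1.6\\
350 & 2.75 & 0.99 & $4.7\times10^{-6}$ & $3.0\times10^{-5}$ & 3.2\\
\hline
\end{tabular}
\end{center}
\end{table}

At $m_{\tilde\pi}=150$ GeV and $F=1$ TeV, the true value of $\hat W$ is more than thirty times the one-loop one. Equation~(\ref{S-floor}) then gives $|S|>0.07$, whereas Ref.~\cite{PBKV} found $|S|<0.03$ over the parameter range it scanned. For $N=3$ and $N_D=1$, Eq.~(\ref{D-floor}) also requires $R>13$ at this point. The precision tests can be passed only if, roughly,
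\begin{equation}
m_{\tilde\pi}\gtrsim190\ {\rm GeV}\times\sqrt{F/{\rm TeV}}\,.
\end{equation}

In the minimal CSTC of Ref.~\cite{PBKV}, which has no scalar mass terms, the no-mixing point is reached at $u\to\infty$ with $m_{\tilde\pi}$ fixed. This limit is therefore excluded. One can also estimate how closely it may be approached. The potential there is quartic apart from a linear source, so the scalar mass matrix maps the vevs $(u,v)$ to $(3m_{\tilde\pi}^2u,0)$. Projecting on the Higgs eigenvector $(\sin\theta,\cos\theta)$ gives
\begin{equation}
\tan\theta=\frac vu\,\frac{M_h^2}{3m_{\tilde\pi}^2-M_h^2}\,.
\end{equation}
With $u<F_{\max}$, this suggests $\tan\theta\gtrsim0.12$ for $m_{\tilde\pi}=150$ GeV and $\tan\theta\gtrsim0.014$ for 250 GeV. These two numbers are only indicative. They rely on the tree-level $\sigma$-model, and its Higgs portal lies outside the class of theories for which Eq.~(\ref{Witten}) is established.

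\subsection{Comparison with QCD}

In QCD the photon plays the role of the $W$, and at leading chiral order \cite{Das}
\begin{equation}
m_{\pi^+}^2-m_{\pi^0}^2=\frac{3\alpha}{4\pi F^2}\int_0^\infty dQ^2\,Q^2\,\Pi_{LR}(Q^2)\,.
\end{equation}
Equation~(\ref{P-floor}) with $\eta=1$ turns Witten's result on the sign of this splitting into a bound on its size,
\begin{equation}
m_{\pi^+}^2-m_{\pi^0}^2\geq0.796\;\frac{3\alpha}{4\pi}\,\frac{F}{\sqrt P}\,.
\label{QCD}
\end{equation}
It requires no information on the axial spectral density. The lattice value of the isovector slope is $P\simeq0.083$ GeV$^{-2}$ \cite{BMW}. With $F=92$ MeV, the right-hand side is $4.4\times10^{-4}$ GeV$^2$, while the measured splitting is $1.26\times10^{-3}$ GeV$^2$.

The inequality holds with a margin of 2.8, which corresponds to a factor of 8 in $\hat W$. For an exact copy of QCD it is thus better to rescale the data, as advocated in Ref.~\cite{KOS}. The purpose of Eq.~(\ref{main}) is to cover theories whose spectrum is unknown. These include spectra close to Georgi's vector limit \cite{Georgi}, where a light vector meson keeps the technipion light at large $F$.

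\section{Summary}

We have studied the oblique corrections in Chiral-Symmetric Technicolor to all orders in the technistrong coupling. Without Higgs--technisigma mixing, they are given by Eq.~(\ref{STU}) and are controlled by $\hat W$ and $\hat Y$. They vanish when all technihadrons become heavy together.

They do not vanish if the technipions stay light. Witten's inequality and spectral positivity imply the local sum rule (\ref{master}). This gives the lower bound (\ref{main}) on $\hat W$, which grows as $F^2/m_{\tilde\pi}^4$, and the bound (\ref{D-floor}) on the running of the weak coupling. Vector-like weak interactions therefore remove the conflict with precision data only if $F/m_{\tilde\pi}^2$ is small enough. The decoupling limit with technipions at the EW scale does not meet this condition.

The result has three limitations. The conversion of Eq.~(\ref{master}) into a statement about the physical technipion holds at leading order in $g^2$ and $m_Q$. The best coefficient in Eq.~(\ref{main}) is determined only within a factor of 2.4. Finally, we have not found an upper bound on $\hat W$ in terms of $F$ and $m_{\tilde\pi}$ alone, since Eq.~(\ref{ceiling}) needs the Adler function as an input.

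\begin{thebibliography}{99}

\bibitem{TC} S.~Weinberg, Phys. Rev. D {\bf 13}, 974 (1976); L.~Susskind, Phys. Rev. D {\bf 20}, 2619 (1979).

\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. Lett. {\bf 65}, 964 (1990); Phys. Rev. D {\bf 46}, 381 (1992).

\bibitem{KOS} C.~Kilic, T.~Okui and R.~Sundrum, JHEP {\bf 02}, 018 (2010), arXiv:0906.0577.

\bibitem{PBKV} R.~Pasechnik, V.~Beylin, V.~Kuksa and G.~Vereshkov, Phys. Rev. D {\bf 88}, 075009 (2013), arXiv:1304.2081.

\bibitem{BPRS} R.~Barbieri, A.~Pomarol, R.~Rattazzi and A.~Strumia, Nucl. Phys. B {\bf 703}, 127 (2004).

\bibitem{Farina} M.~Farina, G.~Panico, D.~Pappadopulo, J.~T.~Ruderman, R.~Torre and A.~Wulzer, Phys. Lett. B {\bf 772}, 210 (2017), arXiv:1609.08157.

\bibitem{Barducci} D.~Barducci, S.~De Curtis, M.~Redi and A.~Tesi, JHEP {\bf 08}, 017 (2018), arXiv:1805.12578.

\bibitem{Abe} T.~Abe, R.~Sato, O.~Semin and T.~Yamanaka, arXiv:2611.31368.

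\bibitem{CCMS} G.~Cacciapaglia, C.~Cs\'aki, G.~Marandella and A.~Strumia, Phys. Rev. D {\bf 74}, 033011 (2006).

\bibitem{Witten} E.~Witten, Phys. Rev. Lett. {\bf 51}, 2351 (1983).

\bibitem{CLT} J.~Comellas, J.~I.~Latorre and J.~Taron, Phys. Lett. B {\bf 360}, 109 (1995), hep-ph/9507258.

\bibitem{KdR} M.~Knecht and E.~de Rafael, Phys. Lett. B {\bf 424}, 335 (1998).

\bibitem{AKR} J.~Albert, D.~Kosva and L.~Rastelli, arXiv:2606.19420.

\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Chs.~III and IV.

\bibitem{FO} C.~Frappier and P.~Olivier, Math. Comp. {\bf 60}, 303 (1993).

\bibitem{Migdal} A.~A.~Migdal, Ann. Phys. {\bf 109}, 365 (1977); J.~Erlich, G.~D.~Kribs and I.~Low, Phys. Rev. D {\bf 73}, 096001 (2006), hep-th/0602110.

\bibitem{dual} R.~Abbott, S.~Fields, W.~I.~Jay, P.~Oare and M.~Saccardi, arXiv:2605.20509; S.~Mutzel and A.~Tilloy, arXiv:2606.09791.

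\bibitem{VW} C.~Vafa and E.~Witten, Nucl. Phys. B {\bf 234}, 173 (1984).

\bibitem{NL} S.~Nussinov and M.~A.~Lampert, Phys. Rept. {\bf 362}, 193 (2002), hep-ph/9911532.

\bibitem{Das} T.~Das, G.~S.~Guralnik, V.~S.~Mathur, F.~E.~Low and J.~E.~Young, Phys. Rev. Lett. {\bf 18}, 759 (1967).

\bibitem{align} M.~E.~Peskin, Nucl. Phys. B {\bf 175}, 197 (1980); J.~Preskill, Nucl. Phys. B {\bf 177}, 21 (1981).

\bibitem{GMOR} M.~Gell-Mann, R.~J.~Oakes and B.~Renner, Phys. Rev. {\bf 175}, 2195 (1968).

\bibitem{MBL} I.~Maksymyk, C.~P.~Burgess and D.~London, Phys. Rev. D {\bf 50}, 529 (1994).

\bibitem{Weinberg} S.~Weinberg, Phys. Rev. Lett. {\bf 18}, 507 (1967).

\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).

\bibitem{SS} D.~T.~Son and M.~A.~Stephanov, Phys. Rev. D {\bf 69}, 065020 (2004).

\bibitem{MO} N.~N.~Meiman, Sov. Phys. JETP {\bf 17}, 830 (1963); S.~Okubo, Phys. Rev. D {\bf 3}, 2807 (1971).

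\bibitem{NR} G.~Nenciu and I.~Raszillier, Nuovo Cim. A {\bf 11}, 319 (1972).

\bibitem{BMW} Sz.~Borsanyi {\it et al.}, Phys. Rev. D {\bf 96}, 074507 (2017), arXiv:1612.02364.

\bibitem{Georgi} H.~Georgi, Nucl. Phys. B {\bf 331}, 311 (1990).

\end{thebibliography}

\end{document}
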